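\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Martingale transforms and the Hilbert transform with values in operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that an operator space has the UMD property for noncommutative
  martingales exactly when the Hilbert transform with values in it is completely
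  bounded, and we determine which pairs of constants occur. The norm of the
  Hilbert transform never exceeds the UMD constant, although the linear bound
  fails for Banach spaces. In the other direction the quadratic bound is
  optimal, even for operator spaces isometric to a Hilbert space.
\end{abstract}

\section{Introduction}

Write $\hbar_p(X)$ for the $L^p$ norm of the Hilbert transform with values in a
Banach space $X$, and $\beta_p(X)$ for the UMD constant of $X$. The theorems of
\textsc{Burkholder} \cite{Bur} and \textsc{Bourgain} \cite{Bou} give
\[ \hbar_p(X)\lesssim \beta_p(X)^2, \qquad \beta_p(X)\lesssim \hbar_p(X)^2 . \]
Whether the squares are needed is a question about parity.
\textsc{Geiss}--\textsc{Montgomery-Smith}--\textsc{Saksman} \cite{GMS} showed
that smooth homogeneous multipliers are governed by $\beta_p$ if they are even
and by $\hbar_p$ if they are odd. \textsc{Domelevo}--\textsc{Petermichl}
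\cite{DP1,DP2} found an odd dyadic shift, the dyadic Hilbert transform, whose
norm is comparable to $\hbar_p$. Recently \textsc{Lorist}--\textsc{van Neerven}
\cite{LvN} proved that neither square can be lowered. So over Banach spaces,
neither parity controls the other linearly.

\medskip

Here we settle the same problem for operator spaces, where the answer is
different. The UMD property of an operator space $E$, called $\mathrm{OUMD}_p$,
was introduced by \textsc{Pisier} \cite{Pis} and studied by \textsc{Musat}
\cite{Mus}. It asks that $E$ valued noncommutative martingales be unconditional
in $L^p$. It implies that the vector valued Schatten class $S_p[E]$ is a UMD
Banach space, and so that the Hilbert transform is completely bounded on
$L^p(\T;E)$. \textsc{Qiu} \cite[Section 4]{Qiu} proved the converse for one
filtration, that of the upper left corners of a matrix. We know of no earlier
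converse for general filtrations.

Let $m_p$ be the $\mathrm{OUMD}_p$ constant of $E$ and $h_p$ the completely
bounded norm of the Hilbert transform. We show that $m_p$ is \emph{equal} to
the classical UMD constant of $S_p[E]$, and that
\[ h_p\leqslant m_p\leqslant 2h_p^2 . \]
This is the Burkholder--Bourgain theorem for operator spaces. Its first half is
the linear bound that was conjectured for Banach spaces, with constant one. In
particular that conjecture is true for every Banach space of the form $S_p[E]$.
We also show that there is no further relation: for each $p$, every pair
allowed by these inequalities occurs up to constants. Our examples are
isometric to Hilbert spaces, so the gap cannot be seen in the norm of $E$.

\medskip

The proof draws on several earlier ideas. The equality of constants uses
Dixmier's averaging by unitary conjugations, which turns a noncommutative
martingale into a classical one. That the triangular projection can be obtained
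from martingale transforms is known, see \textsc{Junge}--\textsc{Xu} \cite{JX1}
and \cite{Qiu}, and the passage from Schur to Fourier multipliers is due to
\textsc{Neuwirth}--\textsc{Ricard} \cite{NR}. An estimate $h_p\lesssim m_p$ can
be assembled from these works; we give a direct argument with classical
martingales and no loss. For the examples we take from \cite{LvN} a kernel on
the dyadic tree, a cubic estimate based on Cotlar's identity, and the idea of
renorming a Hilbert space. We prove the cubic estimate for matrix valued
functions. We then free the parameters of the renorming from the depth of the
tree, which gives all exponents and all admissible pairs. As in \cite{Pis}, we
only treat hyperfinite von Neumann algebras.

\section{Main result}

Throughout, $1<p<\infty$ and $1/p+1/p'=1$. The Hilbert transform $\cH$ on the
circle $\T$ is the multiplier $-i\sgn(l)$, and $\hbar_p(X)$ is its norm on
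$L^p(\T;X)$. The number $\beta_p(X)$ is the least $C$ such that
\[ \Big\|\sum_{k=1}^L\varepsilon_k(f_k-f_{k-1})\Big\|_{L^p(X)}
   \leqslant C\|f_L\|_{L^p(X)} \]
for all $X$ valued martingales $f_1,\ldots,f_L$ and all signs $\varepsilon_k$,
with the convention $f_0=0$. Including the first term does not change the usual
constant, as one sees on multiplying the martingale by an independent sign.

Let $E$ be an operator space. We use the spaces $S_p^d[E]$, $S_p[E]$ and
$L_p(\cM;E)$ of \cite{Pis}. Here $\cM$ is a hyperfinite von Neumann algebra with
separable predual and a faithful normal tracial state. Let
$\cM_1\subset\cdots\subset\cM_L$ be unital von Neumann subalgebras of $\cM$,
with trace preserving conditional expectations $\cE_k$. For
$x\in\cM\otimes E$ put $x_k=\cE_kx$ and $x_0=0$. The $\mathrm{OUMD}_p$ constant
$m_p(E)$ is the least $C$ such that
\[ \Big\|\sum_{k=1}^L\varepsilon_k(x_k-x_{k-1})\Big\|_{L_p(\cM;E)}
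   \leqslant C\|x_L\|_{L_p(\cM;E)} \]
for all such algebras, filtrations, elements and signs. We also put
\[ h_p(E)=\hbar_p(S_p[E]) . \]
This is the completely bounded norm of $\cH$ on $L^p(\T;E)$, see (F1) and (F2)
below.

\begin{theorem}\label{thm-main}
  For every operator space $E$ we have $m_p(E)=\beta_p(S_p[E])$ and
  \[ h_p(E)\leqslant m_p(E)\leqslant 2h_p(E)^2 . \]
  In particular, $E$ is $\mathrm{OUMD}_p$ if and only if $\cH$ is completely
  bounded on $L^p(\T;E)$.
\end{theorem}

The constant one cannot be lowered in general, since $h_2(\C)=m_2(\C)=1$.

\begin{theorem}\label{thm-sharp}
  For each $p$ there is a constant $B_p$ with the following property. Whenever
  $1\leqslant a\leqslant b\leqslant a^2$, there is a finite dimensional operator
  space $E$, isometric to a Hilbert space, such that
  \[ \frac{a}{20}\leqslant h_p(E)\leqslant B_p\,a, \qquad
     \frac{b}{4}\leqslant m_p(E)\leqslant B_p\,b . \]
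\end{theorem}

Thus over operator spaces the even operators control the odd ones linearly, but
not conversely. Here is one consequence.

\begin{corollary}
  The dyadic Hilbert transform has completely bounded norm at most $Cm_p(E)$ on
  $L^p(E)$, with $C$ absolute. If $\sigma$ is smooth on
  $\mathbb{R}^N\setminus\{0\}$ and homogeneous of degree zero, then the Fourier
  multiplier with symbol $\sigma$ has completely bounded norm at most
  $C_\sigma m_p(E)$ on $L^p(\mathbb{R}^N;E)$.
\end{corollary}

Indeed, let $X=S_p[E]$. The dyadic Hilbert transform has norm at most
$C\hbar_p(X)$ by \cite{DP1}. By \cite[Theorems 3.1 and 4.1]{GMS}, a real even
symbol gives norm at most $C_\sigma\beta_p(X)$ and a purely imaginary odd symbol
gives norm at most $C_\sigma\hbar_p(X)$. A general symbol is a complex linear
combination of four such symbols, and Theorem \ref{thm-main} applies.

\section{Proof}

\paragraph{Vector valued Schatten classes}

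We first list the standard facts that we use. For (F1)--(F3) see
\cite[Chapters 1--3]{Pis}.

\medskip\noindent(F1) A linear map $w:E\to F$ satisfies
$\|w\|_{\cb}=\sup_d\|\id\otimes w:S_p^d[E]\to S_p^d[F]\|$. Complete isometries
induce isometries, and complete quotient maps induce quotient maps. It follows
that for the direct sums $\oplus_1$ and $\oplus_\infty$, the norm of $(x,y)$ in
$S_p[E\oplus F]$ lies between $\max(\|x\|,\|y\|)$ and $\|x\|+\|y\|$. We give
$\ell_1$ its maximal and $\ell_\infty$ its minimal operator space structure. So
a contraction from $\ell_1$, or into $\ell_\infty$, is a complete contraction.

\medskip\noindent(F2) Multiplication by unitaries on either side is isometric on
$S_p^d[E]$ and on $L_p(\cM;E)$. The norm of a block diagonal matrix is the
$\ell_p$ sum of the norms of its blocks. We have
$S_p^k[S_p^d[E]]=S_p^{kd}[E]$, and the same Fubini rule holds if one factor is a
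commutative $L^p$ space. Trace preserving inclusions of algebras induce
isometries of the spaces $L_p(\cM;E)$, and $\|y\otimes e\|=\|y\|_p\|e\|$.

\medskip\noindent(F3) If $1/p=(1-\theta)/r+\theta/s$, then
$[S_r[E_0],S_s[E_1]]_\theta=S_p[[E_0,E_1]_\theta]$ isometrically.

\medskip\noindent(F4) Let $C$ and $R$ be the column and row Hilbert spaces and
$C_p=[C,R]_{1/p}$. The first column of $S_p$ is $C_p$ and its first row is
$C_{p'}$. Every isometry between Hilbert spaces is a complete isometry for the
structures $C_p$. In dimension $k$,
$\|\id:C_q^k\to C_p^k\|_{\cb}=k^{|1/p-1/q|/2}$. See \cite{Pis} and
\cite[Lemma 5.9]{Xu}.

\medskip\noindent(F5) Let $\tau$ be the trace $\int_\T\tr$ on matrix valued
functions. We consider finite families of such functions, see \cite{Jun} and
\cite[Section 2]{JX2}. Each element of the open unit ball of
$L^p(\T;S_p^d[\ell_1])$ can be written $\sum_{l=0}^3i^lx^{(l)}$, where
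$x^{(l)}_J\geqslant0$ and $\|\sum_Jx_J^{(l)}\|_p\leqslant1$. If
$-y\leqslant z_J\leqslant y$ for all $J$, then $(z_J)$ has norm at most
$\|y\|_p$ in $L^p(\T;S_p^d[\ell_\infty])$. If $z_J\geqslant0$, then
\[ \inf\{\|y\|_p: y\geqslant z_J\text{ for all }J\}
   =\sup\Big\{\sum_J\tau(w_Jz_J): w_J\geqslant0,\
   \Big\|\sum_Jw_J\Big\|_{p'}\leqslant1\Big\}. \]

Finally, $S_p$ is a UMD space \cite[Chapter 5]{HNVW}. We write
$\kappa_p=\beta_p(S_p)$.

\paragraph{From conditional expectations to random unitaries}

\begin{lemma}\label{lem-unitaries}
  We have $m_p(E)=\beta_p(S_p[E])$.
\end{lemma}

\begin{proof}
  A Paley--Walsh martingale with values in $S_p^d[E]$ is a noncommutative
  martingale for the algebra of $d\times d$ matrix valued functions. Such
  martingales suffice to compute $\beta_p$, so
  $\beta_p(S_p[E])\leqslant m_p(E)$.

  For the converse, embed $\cM$ in the hyperfinite $\mathrm{II}_1$ factor $\cR$,
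  preserving the trace. Unmarked norms are taken in $X=L_p(\cR;E)$. An
  increasing union of rescaled copies of the spaces $S_p^{2^j}[E]$ is dense in
  $X$, so $\beta_p(X)=\beta_p(S_p[E])$. Fix $x\in\cM\otimes E$ and $\delta>0$.
  Each $\cM_k$ is hyperfinite by Connes' theorem \cite{Con}. Hence it contains a
  unital finite dimensional subalgebra $\cA_k$ with
  \[ \|x_j-\cE_{\cA_k}x_j\|\leqslant\delta \qquad (1\leqslant j\leqslant k). \]
  These subalgebras need not be nested.

  Let $\cA$ be one of them. Since $\cA$ is finite dimensional and $\cR$ is a
  factor, $(\cA'\cap\cR)'\cap\cR=\cA$. Given a finite tuple $y$ of elements of
  $\cR$, consider the $L_2$ closed convex hull of the tuples $UyU^*$, where $U$
  runs over the unitaries of $\cA'\cap\cR$. Its element of least $L_2$ norm is
  unique, hence fixed by all these conjugations, hence has its entries in $\cA$.
  As $\cE_\cA$ is constant on the hull, this element is $\cE_\cA y$. The hull is
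  bounded in operator norm, so $\cE_\cA y$ is also an $L_p$ limit of finite
  convex combinations of the $UyU^*$.

  Apply this to the coefficients of $x_{k+1}$. We obtain independent random
  unitaries $U_1,\ldots,U_{L-1}$, each with finitely many values, such that
  $U_k$ commutes with $\cA_k$ and the contraction
  $\Phi_k(y)=\mathbb{E}\,U_kyU_k^*$ satisfies
  $\|\Phi_k(x_{k+1})-\cE_{\cA_k}x_{k+1}\|\leqslant\delta$. Since
  $\cE_{\cA_k}x_{k+1}=\cE_{\cA_k}x_k$, we get
  \begin{equation}\label{eq-almost}
    \|\Phi_k(x_{k+1})-x_k\|\leqslant2\delta, \qquad
    \|U_kx_jU_k^*-x_j\|\leqslant2\delta \quad (j\leqslant k).
  \end{equation}
  Put $V_1=1$ and $V_k=U_1\cdots U_{k-1}$. The $X$ valued random variable
  $f_L=V_Lx_LV_L^*$ has constant norm $\|x_L\|$. Its conditional expectation
  given $U_1,\ldots,U_{k-1}$ is
  \[ f_k=V_k\,(\Phi_k\cdots\Phi_{L-1}x_L)\,V_k^* . \]
  The first estimate in \eqref{eq-almost} gives
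  $\|f_k-V_kx_kV_k^*\|\leqslant2L\delta$. The second gives
  $\|V_kx_kV_k^*-V_Lx_kV_L^*\|\leqslant2L\delta$. So, at every point of the
  probability space, each $f_k$ is within $4L\delta$ of the conjugate of $x_k$
  by one and the same unitary $V_L$. Therefore
  \begin{align*}
    \Big\|\sum_k\varepsilon_k(x_k-x_{k-1})\Big\|
    &\leqslant\Big\|\sum_k\varepsilon_k(f_k-f_{k-1})\Big\|_{L^p(X)}
      +8L^2\delta\\
    &\leqslant\beta_p(X)\|x_L\|+8L^2\delta .
  \end{align*}
  Now let $\delta\to0$.
\end{proof}

\paragraph{Interlacing rows and columns}

If the rows and the columns of a matrix are revealed alternately, then the
parity of the time at which an entry appears tells on which side of the
diagonal it lies. This is how an even operator comes to control an odd one.

\begin{lemma}\label{lem-linear}
  We have $\hbar_p(S_p[E])\leqslant\beta_p(S_p[E])$.
\end{lemma}

\begin{proof}
  Write $\beta=\beta_p(S_p[E])$ and $F=S_p^d[E]$. Let
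  $x=(x_{jk})\in S_p^N[F]$, and let $r_1,\ldots,r_{2N}$ be independent signs.
  The random matrix
  \[ (r_{2j}\,x_{jk}\,r_{2k-1})_{j,k} \]
  has constant norm $\|x\|$ by (F2). Its entry $(j,k)$ is a martingale
  difference at time $t=\max(2j,2k-1)$, which is even exactly when
  $j\geqslant k$. Transform this martingale by the signs $(-1)^t$ and remove the
  diagonal unitaries again. We find that changing the signs of the entries with
  $j<k$ is an operation of norm at most $\beta$. Using
  $r_{2j-1}x_{jk}r_{2k}$ and the signs $(-1)^{t+1}$, we get the same bound for
  changing the signs of the entries with $j\leqslant k$. The mean of these two
  operations is $\Delta x=(\sgn(j-k)x_{jk})$. Hence $\|\Delta\|\leqslant\beta$.

  Let $f(\theta)=\sum_{|l|\leqslant L}c_le^{il\theta}$ with $c_l\in F$, and let
  $N>2L$. Form the circulant matrix
  $x^N(f)=\sum_l\Lambda^l\otimes c_l$, where $\Lambda e_k=e_{k+1}$ is the cyclic
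  shift on $\C^N$. Diagonalizing $\Lambda$, we get from (F2)
  \[ \|x^N(f)\|^p=\sum_{j=1}^N\|f(2\pi j/N)\|_F^p . \]
  The matrices $\Delta x^N(f)$ and $x^N(i\cH f)$ differ only where a diagonal
  wraps around. This concerns at most $L(L+1)$ entries, so the norm of the
  difference is bounded independently of $N$. Divide the inequality
  $\|\Delta x^N(f)\|\leqslant\beta\|x^N(f)\|$ by $N^{1/p}$ and let $N\to\infty$.
  We obtain $\|\cH f\|_p\leqslant\beta\|f\|_p$, and the lemma follows by
  density.
\end{proof}

Bourgain's theorem holds in the form $\beta_p(X)\leqslant2\hbar_p(X)^2$ for every
Banach space $X$, see \cite[Corollary 5.2.11 and Proposition 4.2.10]{HNVW}.
Applied to $X=S_p[E]$, together with Lemmas \ref{lem-unitaries} and
\ref{lem-linear}, it proves Theorem \ref{thm-main}. We note for later use that
$\hbar_p(S_p)\leqslant\kappa_p$.

\paragraph{Two kernels on the dyadic tree}

We turn to Theorem \ref{thm-sharp}. Fix $n\geqslant4$. Let $\cD_k$ be the set of
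dyadic subintervals of $[0,1)$ of length $2^{-k}$. If $I\in\cD_k$ and
$j\leqslant k$, then $I_j$ denotes the ancestor of $I$ in $\cD_j$, and $\hat I_j$
denotes the sibling of $I_j$. Put $\sigma(I)=1$ for a right child and
$\sigma(I)=-1$ for a left child. From now on $\ell_1$ and $\ell_\infty$ are
indexed by $\cD_n$. Let $K$ be the Hilbert space
$\ell_2(\cD_1\cup\cdots\cup\cD_n)$, with norm $|\cdot|$, and let $K_p$ be $K$
with the operator space structure $C_p$.

Define $u:\ell_1\to K$ and $v,w:K\to\ell_\infty$ by
\[ ue_J=\frac1{\sqrt n}\sum_{k=1}^ne_{J_k}, \]
\[ (vx)(J)=\frac1{\sqrt n}\sum_{k=1}^n(-1)^kx(\hat J_k), \qquad
   (wx)(J)=\frac1{\sqrt n}\sum_{k=1}^n\sigma(J_k)\,x(\hat J_k). \]
These are contractions. By (F1) they are complete contractions for each of the
structures $K_p$. Suppose that $J\neq J'$, and let $k$ be the first index with
$J_k\neq J'_k$. Then the matrix $D=n\,vu$ has the entry
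\[ D(J,J')=(-1)^k . \]
The corresponding entry of $n\,wu$ is $1$ if $J$ lies to the right of $J'$, and
$-1$ otherwise. Both matrices vanish on the diagonal. In particular
\begin{equation}\label{eq-small}
  \|vu\|_{\cb}\leqslant1/n, \qquad \|wu\|_{\cb}\leqslant1/n .
\end{equation}

\paragraph{Action of $\cH$ on the symmetric kernel}

The next lemma is the main estimate. For $d=1$ and $p=3$ it is due to
\cite{LvN}, whose scheme we follow.

\begin{lemma}\label{lem-cubic}
  There are $A_p<\infty$ and $\delta_p>0$ such that, for all $n$ and $d$,
  \[ \|\cH Dx\|_{L^p(\T;S_p^d[\ell_\infty])}
     \leqslant A_p\,n^{1-\delta_p}\|x\|_{L^p(\T;S_p^d[\ell_1])} . \]
\end{lemma}

\begin{proof}
  We start with $p=3$ and a family $x=(x_J)_{J\in\cD_n}$ of positive matrix
  valued functions. Put $x_I=\sum_{J\subset I}x_J$ and $g=\sum_Jx_J$. For
  $I\in\cD_k$ define
  \[ b_I=\sum_{j=1}^k(-1)^jx_{\hat I_j}, \qquad\text{and set}\qquad
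     Q_k=\sum_{I\in\cD_k}\tau\big(x_I(\cH b_I)^2\big). \]
  The intervals $\hat I_j$ are disjoint, so $-g\leqslant b_I\leqslant g$. We have
  $Q_0=0$, and $b_J=(Dx)_J$ for $J\in\cD_n$. Note that $\cH$ preserves
  self-adjointness.

  Let $I\in\cD_{k-1}$ have the children $I_\pm$, and write $y=x_{I_+}$ and
  $z=x_{I_-}$. Then $b_{I_+}=b_I+(-1)^kz$ and $b_{I_-}=b_I+(-1)^ky$. Use the
  notation $\{A,B\}=AB+BA$. Expanding the squares, we see that $I$ contributes
  to $Q_k-Q_{k-1}$ the amount
  \begin{equation}\label{eq-increment}
    \tau\big(y(\cH z)^2\big)+\tau\big(z(\cH y)^2\big)
    +(-1)^k\tau\Big(\cH b_I\,\big(\{y,\cH z\}+\{\cH y,z\}\big)\Big).
  \end{equation}
  Let $\langle y\rangle$ be the mean of $y$ over $\T$. Cotlar's identity
  \[ \cH\big(y(\cH z)+(\cH y)z\big)
     =(\cH y)(\cH z)-yz+\langle y\rangle\langle z\rangle \]
  is bilinear and keeps the order of the factors, so it holds for matrices. Add
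  to it the same identity with $y$ and $z$ exchanged. Since $\cH$ is
  antisymmetric, the last trace in \eqref{eq-increment} equals
  \[ -\tau\Big(b_I\big(\{\cH y,\cH z\}-\{y,z\}
     +\{\langle y\rangle,\langle z\rangle\}\big)\Big). \]
  For self-adjoint $A$ and $B$ we have $2\{A,B\}=(A+B)^2-(A-B)^2$. Together with
  $-g\leqslant b_I\leqslant g$ this gives
  \[ |\tau(b_I\{A,B\})|\leqslant\tau\big(g(A^2+B^2)\big). \]
  In the first two terms of \eqref{eq-increment} we use $y,z\leqslant g$. Summing
  over the parents and applying H\"older's inequality, we obtain
  \[ Q_k-Q_{k-1}\leqslant\|g\|_3\,\Big\|\sum_{I\in\cD_k}
     \big(2(\cH x_I)^2+x_I^2+\langle x_I\rangle^2\big)\Big\|_{3/2}. \]
  The number $\|\sum_Ix_I^2\|_{3/2}^{1/2}$ is the $L^3(\T;S_3)$ norm of the block
  column with entries $x_I$. On this space $\cH$ has norm at most $\kappa_3$, and
  taking the mean is a contraction. Hence
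  \[ Q_k-Q_{k-1}\leqslant B\,\|g\|_3\,\Big\|\sum_{I\in\cD_k}x_I^2\Big\|_{3/2},
     \qquad B=2\kappa_3^2+2 . \]
  Since $\sum_{I\in\cD_k}x_I=g$, we can write $x_I=g^{1/2}c_Ig^{1/2}$ with
  $c_I\geqslant0$ and $\sum_Ic_I\leqslant1$. The map
  $\Psi(y)=\sum_Ic_Iyc_I$ is completely positive and symmetric with respect to
  $\tau$, and $\Psi(1)\leqslant1$. So it is a contraction on $L_\infty$ and on
  $L_1$, and therefore on $L_3$. It follows that
  \[ \Big\|\sum_{I\in\cD_k}x_I^2\Big\|_{3/2}
     =\|g^{1/2}\Psi(g)g^{1/2}\|_{3/2}\leqslant\|g\|_3^2 . \]
  Summing over $k$, we arrive at
  \begin{equation}\label{eq-cubic}
    \sum_J\tau\big(x_J(\cH Dx)_J^2\big)\leqslant Bn\,\Big\|\sum_Jx_J\Big\|_3^3 .
  \end{equation}

  Next we separate the weight from the function. Let $x$ and $\rho$ be positive
  families whose sums have $L_3$ norm at most one. We have
  \[ (\cH Dx)_J^2\leqslant2(\cH D(x+\rho))_J^2+2(\cH D\rho)_J^2,
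     \qquad \rho_J\leqslant x_J+\rho_J . \]
  So \eqref{eq-cubic}, applied to $x+\rho$ and to $\rho$, gives
  \[ \sum_J\tau\big(\rho_J(\cH Dx)_J^2\big)\leqslant18Bn . \]
  By (F5) with exponent $3/2$, there is a positive $y$ with
  $(\cH Dx)_J^2\leqslant y$ for all $J$ and $\|y\|_{3/2}\leqslant19Bn$. The
  square root is operator monotone, so
  $-y^{1/2}\leqslant(\cH Dx)_J\leqslant y^{1/2}$. The other two statements in
  (F5) now prove the lemma for $p=3$, with $\delta_3=1/2$ and
  $A_3=4\sqrt{19B}$.

  For any $1<s<\infty$, the factorization $D=n\,vu$ through $K_s$ gives the bound
  $\kappa_sn$ at the exponent $s$, because $S_s^d[K_s]$ is a subspace of $S_s$.
  If $p\neq3$, choose $s$ so that $1/p=(1-\theta)/3+\theta/s$ with $0<\theta<1$.
  Interpolation, by (F3), gives the lemma with $\delta_p=(1-\theta)/2$.
\end{proof}

\paragraph{Prescribing the two constants}

Fix $1\leqslant a\leqslant b\leqslant a^2$. Choose $n\geqslant\max(4,b)$ so large
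that
\begin{equation}\label{eq-choice}
  b\,A_p\,n^{-\delta_p}\leqslant1 .
\end{equation}
We put two more operator space structures on $K$. The first, $G$, is induced by
the embedding
\[ K\longrightarrow K_p\oplus_\infty\ell_\infty, \qquad x\longmapsto(ax,b\,vx). \]
The second, $E_0$, is the quotient structure given by the surjection
\[ \ell_1\oplus_1G\longrightarrow K, \qquad (y,x)\longmapsto uy+x . \]
Thus $u:\ell_1\to E_0$ and $\id:G\to E_0$ are complete contractions. The
completely bounded norm of a map $T$ on $E_0$ is the larger of $\|Tu\|_{\cb}$ and
the completely bounded norm of $T$ on $G$. Moreover $\id:K_p\to G$ has completely
bounded norm at most $b$, and $\id:G\to K_p$ has completely bounded norm at most
$1/a$. With \eqref{eq-small} and $n\geqslant b$, we get
\begin{equation}\label{eq-sandwich}
  \|\id:E_0\to K_p\|_{\cb}\leqslant1, \qquad
  \|\id:K_p\to E_0\|_{\cb}\leqslant b,
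\end{equation}
\begin{equation}\label{eq-tests}
  \|v:E_0\to\ell_\infty\|\leqslant1/b, \qquad
  \|w:E_0\to\ell_\infty\|\leqslant1/a .
\end{equation}

\begin{lemma}\label{lem-space}
  We have $h_p(E_0)\leqslant(2\kappa_p+1)a$ and $m_p(E_0)\leqslant\kappa_pb$. As a
  Banach space, $E_0$ satisfies $\hbar_p(E_0)\geqslant a/10$ and
  $\beta_p(E_0)\geqslant b/2$.
\end{lemma}

\begin{proof}
  The bound for $m_p(E_0)$ follows from \eqref{eq-sandwich} and Lemma
  \ref{lem-unitaries}, since $S_p[K_p]$ is a subspace of $S_p$.

  To bound $h_p(E_0)$, write $\|\cdot\|_F$ for the norm of $L^p(\T;S_p^d[F])$.
  Let $\|f\|_{E_0}<1$. By (F1) we can write $f=uy+x$ with $\|y\|_{\ell_1}<1$ and
  $\|x\|_G<1$. We estimate both parts in $G$. By Lemma \ref{lem-cubic} and
  \eqref{eq-choice},
  \[ \|\cH uy\|_G\leqslant a\|\cH uy\|_{K_p}+\frac bn\|\cH Dy\|_{\ell_\infty}
     \leqslant\kappa_pa+1 . \]
  Since $b\leqslant a^2$,
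  \[ \|\cH x\|_G\leqslant b\|\cH x\|_{K_p}\leqslant\kappa_pb\|x\|_{K_p}
     \leqslant\kappa_p\frac ba\leqslant\kappa_pa . \]
  Hence $\|\cH f\|_{E_0}\leqslant(2\kappa_p+1)a$.

  For the lower bounds, put $f(t)=ue_J$ for $t\in J\in\cD_n$. This function has
  norm at most one in $E_0$ at every point. Let $f_k$ be its conditional
  expectation with respect to $\cD_k$, and $f_{-1}=0$. For $t\in J$, the number
  $\alpha_k=n\,(vf_k(t))(J)$ is the mean of $D(J,J')$ over the $J'\in\cD_n$
  contained in $J_k$. So $\alpha_n=0$ and
  $\alpha_{k-1}=\frac12(\alpha_k+(-1)^k)$. The numbers
  $\gamma_k=(-1)^{k+1}\alpha_k$ then satisfy
  $\gamma_{k-1}=\frac12(1-\gamma_k)$, and they lie in $[0,\frac12]$. In
  particular $\gamma_k+\gamma_{k-1}\geqslant\frac12$. The transform
  $\tilde f=\sum_{k=0}^n(-1)^{k+1}(f_k-f_{k-1})$ therefore satisfies
  \[ n\,(v\tilde f(t))(J)=\gamma_0+\sum_{k=1}^n(\gamma_k+\gamma_{k-1})
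     \geqslant\frac n2 . \]
  By \eqref{eq-tests}, $\tilde f$ has norm at least $b/2$ in $E_0$ at every
  point. This gives $\beta_p(E_0)\geqslant b/2$.

  Now let $\varphi(\theta)=f(\theta/\pi)$ on $[0,\pi)$ and $\varphi=0$ on the rest
  of the circle. The kernel of $\cH$ is
  $\frac1{2\pi}\cot\frac{\theta-\theta'}2$. On $[0,\pi)$ it has the sign of
  $\theta-\theta'$, which agrees with the sign of the entries of $wu$. For
  $\theta/\pi\in J$, one side of $\theta$ in $[0,\pi)$ has length at least
  $\pi/2$. Hence, for almost every such $\theta$,
  \[ (w\cH\varphi(\theta))(J)\geqslant\frac1{2\pi n}
     \int_{\pi2^{-n}}^{\pi/2}\cot\frac t2\,dt
     \geqslant\frac{(n-2)\log2}{\pi n}\geqslant\frac1{10}. \]
  By \eqref{eq-tests}, $\cH\varphi$ has norm at least $a/10$ in $E_0$ almost
  everywhere on the support of $\varphi$. This gives
  $\hbar_p(E_0)\geqslant a/10$.
\end{proof}

\paragraph{Making the space Hilbertian}

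It remains to change $E_0$ into a Hilbert space without losing these estimates.
We need an exponent $q\neq p$ for which $m_p(C_q)$ is finite. Choose
$1<r,s<\infty$ and define $q$ by
\[ \frac2p=\frac1r+\frac1s, \qquad \frac2q=\frac1r+\frac1{s'} . \]
For $p\neq2$ we take $r=s=p$, so that $q=2$. For $p=2$ we take $r=3/2$ and $s=3$,
so that $q=3/2$. By (F3),
\[ S_p[C_q]=\big[S_r[C_r],S_s[C_{s'}]\big]_{1/2} . \]
The two spaces on the right are subspaces of $S_r$ and $S_s$, by (F2) and (F4).
Interpolating martingale transforms between $L^r$ and $L^s$, and using Theorem
\ref{thm-main}, we get
\begin{equation}\label{eq-Cq}
  h_p(C_q)\leqslant m_p(C_q)\leqslant\kappa_p':=\sqrt{\kappa_r\kappa_s} .
\end{equation}

Since $q\neq p$, (F1) and (F4) provide integers $k,d$ and an element
$\xi\in M_d\otimes\C^k$ such that
\[ \|\xi\|_{S_p^d[C_p^k]}=1, \qquad \|\xi\|_{S_p^d[C_q^k]}\leqslant1/b . \]
Consider two operator space structures on $\C^k\otimes K$. Let $E_1$ be the first
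column of $S_p^k[E_0]$. Let $W$ be the Hilbert space $\ell_2^k\otimes_2K$, whose
norm we again denote by $|\cdot|$, with the structure $C_q$. Finally, let $E$ be
$\C^k\otimes K$ with the structure induced by
\[ \C^k\otimes K\longrightarrow E_1\oplus_\infty W, \qquad y\longmapsto(y,by). \]

The first column of $S_p^k[K_p]$ is a column of a Schatten class, so its norm is
$|\cdot|$. By \eqref{eq-sandwich} it follows that $\|y\|_{E_1}\leqslant b|y|$.
Hence $\|y\|_E=b|y|$, and $E$ is isometric to a Hilbert space.

By (F2), $S_p[E_1]$ is a subspace of $S_p[E_0]$. By (F1), the norm of $\cH$ or of
a martingale transform with values in $S_p[E]$ is at most the sum of its norms
with values in $S_p[E_1]$ and in $S_p[W]$. So Lemmas \ref{lem-unitaries} and
\ref{lem-space} and estimate \eqref{eq-Cq} give
\[ h_p(E)\leqslant(2\kappa_p+1)a+\kappa_p', \qquad
   m_p(E)\leqslant\kappa_pb+\kappa_p' . \]

For $x\in K$, we have by (F2), (F4) and \eqref{eq-sandwich}
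\[ \|\xi\otimes x\|_{S_p^d[E_1]}=\|x\|_{E_0}, \qquad
   b\,\|\xi\otimes x\|_{S_p^d[W]}\leqslant|x|\leqslant\|x\|_{E_0} . \]
Consequently
$\|x\|_{E_0}\leqslant\|\xi\otimes x\|_{S_p^d[E]}\leqslant2\|x\|_{E_0}$, so the
Banach space $E_0$ embeds in $S_p[E]$ with distortion at most two. The lower
bounds of Lemma \ref{lem-space} now give $h_p(E)\geqslant a/20$ and
$m_p(E)\geqslant b/4$. This proves Theorem \ref{thm-sharp}, with
$B_p=2\kappa_p+\kappa_p'+1$.

\end{document}
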